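# A short proof that modal set theory is consistent with Epistemic Church's Thesis

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rin and Walsh proved that their modal set theory eZF, together with Epistemic Church's Thesis and the stability of atomic formulas, is consistent with the failure of stability for negated atomic formulas. We give a short, self-contained proof. The main point is that equality need not be constructed. A rank cutoff in the definition of membership lets us define equality as necessary coextensionality. Reflexivity, symmetry, transitivity and extensionality then hold by logic, and four set-existence axioms become instances of one lemma. The proof uses no intuitionistic set theory, Gödel translation, change-of-basis theorem or inaccessible cardinal.

## 1. Introduction

### The theorem

The logic is Q.S4, classical predicate logic with an S4 operator $\Box$. Modus ponens, generalization and necessitation apply to all theorems, including nonlogical ones. The equality axioms are $x=x$ and $x=y\to(\varphi(x)\to\varphi(y))$. In every scheme, $\varphi$ is an arbitrary modal formula and may have parameters.

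The theory eZF [RW, Definition 1.4] has the following axioms.

* **Extensionality:** $\Box\forall z(z\in x\leftrightarrow z\in y)\to x=y$.
* **Pairing, Union, Comprehension$^\Box$, Power Set:** $\exists y\,\Box\forall z(z\in y\leftrightarrow\sigma(z))$, where $\sigma(z)$ is, respectively,
$$z=u\vee z=v,\qquad \exists v(v\in u\wedge z\in v),\qquad z\in u\wedge\Box\varphi(z),\qquad \Box(z\subseteq u).\tag{1}$$
* **Foundation:** $\Box\forall x(\Box\forall y{\in}x\,\varphi(y)\to\varphi(x))\to\Box\forall x\,\varphi(x)$.
* **Collection$^\Box$:** $\forall y{\in}u\,\exists z\,\Box\varphi(y,z)\to\exists x\,\forall y{\in}u\,\exists z{\in}x\,\Box\varphi(y,z)$. (The conclusion is misprinted with $\varphi(y,x)$ in [RW].)
* **Infinity:** $\exists u\,\mathrm{Ind}(u)$, where
$$\begin{aligned}
\mathrm{Zero}(y)&:=\Box\forall z\,(z\notin y),\\
\mathrm{Succ}(y,z)&:=\Box\forall v(v\in z\leftrightarrow v\in y\vee v=y),\\
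\mathrm{Ind}(u)&:=\Box\bigl(\exists y{\in}u\,\mathrm{Zero}(y)\wedge\forall y{\in}u\,\exists z{\in}u\,\mathrm{Succ}(y,z)\bigr).
\end{aligned}$$

We add a constant $\omega$ with the axioms $\mathrm{Ind}(\omega)$ and $\mathrm{Ind}(u)\to\omega\subseteq u$. *Epistemic Church's Thesis* (ECT) is the scheme
$$\Box\forall n{\in}\omega\,\exists m{\in}\omega\,\Box\varphi(n,m)\ \to\ \exists e{\in}\omega\,\Box\forall n{\in}\omega\,\exists m,q{\in}\omega\,\bigl(T(e,n,q)\wedge U(q,m)\wedge\Box\varphi(n,m)\bigr).$$
Here $T(e,n,q)$ says that $q$ codes a halting computation of program $e$ on input $n$, and $U(q,m)$ says that its output is $m$.

To be precise about $T$ and $U$, call a formula a *$\Sigma$-formula* if it does not mention $\omega$ and is built from $\bot$, atomic formulas and negated atomic formulas by $\wedge,\vee,\forall x{\in}y,\exists x,\Box,\Diamond$. Its truth in the hereditarily finite sets HF is evaluated by erasing the modal operators. We allow $T$ and $U$ to be any $\Sigma$-formulas that, provably in ZF, define these two relations in HF. Up to logical equivalence, this covers both the usual $\Sigma_1$ definitions [B, §II.2] and their Gödel translations.

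**Theorem** (Rin–Walsh [RW, Theorem 1.5], here relative to ZF). *If ZF is consistent, then so is the theory consisting of*

* *eZF and ECT,*
* *$\Box\forall\bar x(\alpha\to\Box\alpha)$ for all atomic formulas $\alpha$, and*
* *$\neg\Box\forall x\forall y(x\notin y\to\Box\,x\notin y)$.*

### Previous proofs

Flagg [Fl1] introduced the underlying semantics to prove that ECT is consistent with epistemic arithmetic. Goodman [G] recast that proof syntactically. Related translations of epistemic into intuitionistic theories were given by Flagg [Fl2] and by Flagg and Friedman [FF]; see also Inoué [I].

The only earlier proof of the Theorem that I know is the one in [RW]. It assumes an inaccessible cardinal and has three layers:

1. McCarty's realizability model of intuitionistic ZF with Church's Thesis ([Mc]; §9 and Appendix C of [RW]).
2. A theory of Heyting prealgebras, modal Boolean prealgebras and structures valued in them (§§2–4, §6, Appendix B).
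3. A transfer from the first layer to the second, through a Gödel translation theorem and a change-of-basis theorem (§7).

An approach by translation into intuitionistic set theory would still need the first layer. There, as also in the recent treatment [Ma], membership and equality are defined by simultaneous recursion. Reflexivity and transitivity of equality then require fixed-point realizers, verified by induction on rank.

### What is new

* **Equality is an abbreviation.** We read $x=y$ as $\Box\forall z(z\in x\leftrightarrow z\in y)$. The usual definition of membership would then be circular. A rank cutoff breaks the circle, and a short argument without induction shows that the cutoff discards nothing (Lemma 5).
* **One lemma gives all four axioms in (1)** (Lemma 8). The cutoff also supplies the rank bounds that this lemma needs.
* **There is only one layer.** All axioms are verified directly in the modal semantics. Nothing has to be transferred, and no algebra of truth values is needed.

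For comparison, Appendix C of [RW] uses the recursion theorem three times and has four arguments by transfinite induction. Here, once the structure is defined, each tool is used once, for Foundation.

The remaining ideas are borrowed. The clauses in §2 are Flagg's, written out in the style of [FF]. Choosing the value of $\bot$ to be the desired conclusion is Friedman's trick [Fr]. The names, and the invariance of rank under realized equality, come from McCarty. Restricting atomic formulas by rank is in the spirit of Cohen's ramified forcing [C]. The computations for Foundation and Church's Thesis are the standard ones of realizability [K, Mc]. We assume only elementary logic, set theory and computability theory.

## 2. Realizability for S4

Write $e\cdot n$ for the result, if any, of running program $e$ on input $n$. Application associates to the left, and $\langle\,,\rangle$ is a computable pairing function. The expression $\lambda x.t$ denotes the index of $x\mapsto t$ supplied by the $s$-$m$-$n$ theorem, so it is always defined. For $X,Y,D\subseteq\mathbb N$, put
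$$X\Rightarrow Y=\{e:\ e\cdot n\text{ is defined and lies in }Y\text{ for all }n\in X\},\qquad J_DX=(X\Rightarrow D)\Rightarrow D.$$

Our sets will depend on parameters, namely $D$ and the objects of a structure. A number or program is *fixed* if it does not depend on these parameters. It may depend on the formulas under discussion. Write $X\le Y$ if a fixed number lies in $X\Rightarrow Y$, and write $X\equiv Y$ if $X\le Y\le X$.

Let $\mathsf i=\lambda x.x$ and $\mathsf j=\lambda t.\,t\cdot\mathsf i$. Then
$$X\le J_DX,\qquad\text{and}\qquad \mathsf j\in(J_DX\Rightarrow D)\ \text{ whenever }X\subseteq D.\tag{2}$$
The first claim is witnessed by $\lambda x.\lambda k.\,k\cdot x$. The second holds because $\mathsf i\in X\Rightarrow D$.

Take $\bot,\to,\forall,\Box$ as primitive, with the usual classical abbreviations. In particular, $\varphi\vee\psi$ is $\neg\varphi\to\psi$, and $\exists x$ is $\neg\forall x\neg$. Equality has no special status in this section.

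A *structure* consists of a nonempty class $W$ of objects, an interpretation in $W$ of the constants and function symbols, and a set $\|R(\bar a)\|\subseteq\mathbb N$ for each relation symbol $R$ and tuple $\bar a$ of objects. For sentences with parameters from $W$ and for $D\subseteq\mathbb N$, define
$$\begin{aligned}
|\bot|_D&=D, & |R(\bar a)|_D&=J_D\|R(\bar a)\|,\\
|\varphi\to\psi|_D&=|\varphi|_D\Rightarrow|\psi|_D,\qquad & |\Box\varphi|_D&=J_D[\varphi],\\
|\forall x\,\varphi(x)|_D&=\bigcap_{a\in W}|\varphi(a)|_D, & [\varphi]&=\bigcap_{D\subseteq\mathbb N}|\varphi|_D.
\end{aligned}$$
The members of $[\varphi]$ are the *realizers* of $\varphi$. A formula $\varphi(\bar x)$ is *valid* if a fixed number realizes $\varphi(\bar a)$ for all $\bar a$. Directly from the definition,
$$[\bot]=\varnothing,\qquad[\forall x\,\varphi(x)]=\bigcap_a[\varphi(a)],\qquad[\varphi\to\psi]\subseteq([\varphi]\Rightarrow[\psi]).\tag{3}$$

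**Lemma 1.** *For every formula $\psi$, $\ J_D|\psi|_D\le|\psi|_D$.*

*Proof.* Use induction on $\psi$. For $\bot$, apply (2). If $s$ witnesses $J_DY\le Y$, then
$$\lambda t.\lambda x.\ s\cdot\bigl(\lambda k.\ t\cdot(\lambda f.\ k\cdot(f\cdot x))\bigr)$$
witnesses $J_D(X\Rightarrow Y)\le(X\Rightarrow Y)$. This handles implications. With $Y=D$ it also handles atomic and boxed formulas. For $\forall x\,\psi$, use the same index as for $\psi$, since $J_D$ preserves inclusion. ∎

**Lemma 2.** *Let $\pi$ be atomic or boxed, so that $|\pi|_D=J_DX$ with $X$ independent of $D$. Then, for every $\psi$,*
$$[\pi]\equiv X\qquad\text{and}\qquad|\pi\to\psi|_D\equiv(X\Rightarrow|\psi|_D).$$

*Proof.* From $X\le J_DX$ we get $X\le[\pi]$ and $|\pi\to\psi|_D\le(X\Rightarrow|\psi|_D)$. Taking $D=X$ in (2) shows that $\mathsf j$ maps $[\pi]$ into $X$. Finally, if $f\in X\Rightarrow|\psi|_D$ and $t\in J_DX$, then $\lambda k.\,t\cdot(\lambda x.\,k\cdot(f\cdot x))$ lies in $J_D|\psi|_D$. Now apply Lemma 1. ∎

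In particular, intersecting the second equivalence over all $D$, we have
$$[\Box\varphi]\equiv[\varphi],\qquad[\pi\to\psi]\equiv([\pi]\Rightarrow[\psi]).\tag{4}$$

**Lemma 3.** *The valid formulas include the axioms of Q.S4 without equality and are closed under its rules. They include $\alpha\to\Box\alpha$ for atomic $\alpha$, and they do not include $\bot$.*

*Proof.* Classical predicate logic is axiomatized by the following schemes.

| Axiom | Realizer |
|---|---|
| $\varphi\to(\psi\to\varphi)$ | $\lambda x.\lambda y.x$ |
| $(\varphi\to(\psi\to\chi))\to((\varphi\to\psi)\to(\varphi\to\chi))$ | $\lambda x.\lambda y.\lambda z.\,x\cdot z\cdot(y\cdot z)$ |
| $\neg\neg\varphi\to\varphi$ | the index from Lemma 1 |
| $\forall x\,\varphi(x)\to\varphi(t)$ | $\mathsf i$ |
| $\forall x(\psi\to\varphi)\to(\psi\to\forall x\,\varphi)$, with $x$ not free in $\psi$ | $\mathsf i$ |

Modus ponens, generalization and the invalidity of $\bot$ follow from (3). Necessitation follows from (4).

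By (4), $\pi\to\psi$ is valid whenever $[\pi]\le[\psi]$. This gives $\Box\varphi\to\varphi$, $\ \Box\varphi\to\Box\Box\varphi$ and $\alpha\to\Box\alpha$. It also gives the distribution axiom, because
$$[\Box(\varphi\to\psi)]\equiv[\varphi\to\psi]\subseteq([\varphi]\Rightarrow[\psi])\equiv[\Box\varphi\to\Box\psi].\qquad∎$$

Thus, whenever $\varphi_1\wedge\dots\wedge\varphi_k\to\psi$ is derivable from valid formulas, a fixed program turns realizers of the $\varphi_i$ into a realizer of $\psi$. The words *by logic* refer to this fact and to $[\Box\varphi]\equiv[\varphi]$.

Call $\sigma$ *stable* if $\sigma\to\Box\sigma$ is valid. Atomic and boxed formulas are stable. By logic, the stable formulas are closed under $\wedge$, $\vee$ and $\exists$.

**Lemma 4.** *Let $\sigma$ be stable and $\psi$ arbitrary.*

(a) $[\sigma\to\psi]\equiv([\sigma]\Rightarrow[\psi])$.

(b) $[\exists x\,\sigma(x)]\equiv\bigcup_a[\sigma(a)]$.

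(c) *A fixed number realizes $\neg\sigma$ whenever $[\sigma]=\varnothing$. Hence $\sigma\vee\psi$ has a realizer only if $\sigma$ or $\psi$ has one.*

*Proof.* By logic, $\sigma$ and $\Box\sigma$ are interchangeable. So (a) follows from (4), and (c) follows from (a) and (3).

In (b), the direction $\ge$ holds by logic. For $\le$, put $D=\bigcup_a[\sigma(a)]$. By (2), $\mathsf j\in|\forall x\,\neg\Box\sigma(x)|_D$. Hence $r\cdot\mathsf j\in D$ for every realizer $r$ of $\exists x\,\Box\sigma(x)$. ∎

## 3. Sets

### The structure

Recursively, a *name* is a set of pairs $(n,c)$, where $n\in\mathbb N$ and $c$ is a name. The *rank* of a name $b$ is
$$\rho(b)=\sup\{\rho(c)+1:(n,c)\in b\}.$$
The names of rank less than $\gamma$ form the set $W_\gamma=\bigcup_{\beta<\gamma}\mathcal P(\mathbb N\times W_\beta)$. Our class $W$ of objects is the class of all names.

The only relation symbol is $\in$. We interpret the equality of eZF by the formula
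$$x\approx y\ :=\ \Box\forall z(z\in x\leftrightarrow z\in y).$$
If $\rho(a)\ge\rho(b)$, put $\|a\in b\|=\varnothing$. This is the *cutoff*. If $\rho(a)<\rho(b)$, put
$$\|a\in b\|=\{\langle n,r\rangle:\ (n,c)\in b\text{ and }r\in[a\approx c]\text{ for some }c\}.\tag{5}$$

This defines the function $\|\cdot\in b\|$ by recursion on $\rho(b)$. Indeed, $[a\approx c]$ depends only on the functions $\|\cdot\in a\|$ and $\|\cdot\in c\|$, and both $a$ and $c$ have smaller rank than $b$. The recursion is an ordinary one on sets, since $\|\cdot\in b\|$ is determined by its restriction to $W_{\rho(b)}$.

By logic alone, $\approx$ is a stable equivalence relation, and both Extensionality and $x\approx y\to(z\in x\leftrightarrow z\in y)$ are valid. Fix a number $r_0$ that realizes $c\approx c$ for every $c$. Then
$$(n,c)\in b\quad\text{implies}\quad\langle n,r_0\rangle\in\|c\in b\|.\tag{6}$$
We use the equivalence $[a\in b]\equiv\|a\in b\|$ of Lemma 2 without further comment.

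**Lemma 5.** *If the formula $a\subseteq b$ has a realizer, then $\rho(a)\le\rho(b)$. Consequently, $a\approx c$ has a realizer only if $\rho(a)=\rho(c)$, and (5) holds for all names $a,b$.*

*Proof.* Let $(n,c)\in a$. By (6), the formula $c\in a$ has a realizer. Hence so does $c\in b$, and the cutoff gives $\rho(c)<\rho(b)$. Thus $\rho(a)\le\rho(b)$. The claim about $\approx$ follows by logic. It shows that the right side of (5) is empty when $\rho(a)\ge\rho(b)$. ∎

**Lemma 6.** *For every $\varphi$, the formula $x\approx y\to(\varphi(x)\leftrightarrow\varphi(y))$ is valid.*

*Proof.* Suppose that $s\in[a\approx a']$ and $\langle n,r\rangle\in\|a\in b\|$, with $c$ as in (5). By logic, a fixed program computes some $r'\in[a'\approx c]$ from $s$ and $r$. Then $\langle n,r'\rangle\in\|a'\in b\|$ by Lemma 5. So, by (4), the formula $x\approx y\to(x\in z\to y\in z)$ is valid.

We now have substitution on both sides of $\in$. The general case follows by logic and induction on $\varphi$. The step for $\Box$ uses necessitation and the stability of $\approx$. ∎

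**Lemma 7.** *For every $\varphi$:*

(a) $[\forall x{\in}b\,\varphi(x)]\equiv\{e:\ e\cdot n\in[\varphi(c)]\text{ for all }(n,c)\in b\}$.

(b) $[\exists x{\in}b\,\varphi(x)]\ge\{\langle n,s\rangle:\ (n,c)\in b\text{ and }s\in[\varphi(c)]\text{ for some }c\}$, *with $\equiv$ if $\varphi$ is stable.*

*Proof.* (a) By (3) and (4), the left side is equivalent to $\bigcap_a(\|a\in b\|\Rightarrow[\varphi(a)])$. If $f$ belongs to this set, then $\lambda n.\,f\cdot\langle n,r_0\rangle$ belongs to the right side, by (6).

Conversely, let $e$ belong to the right side, and let $\langle n,r\rangle\in\|a\in b\|$, with $c$ as in (5). Lemma 6 turns $r\in[a\approx c]$ and $e\cdot n\in[\varphi(c)]$ into a realizer of $\varphi(a)$.

(b) The direction $\ge$ follows from (6) by logic. Suppose that $\varphi$ is stable. By Lemma 4(b), from a realizer of $\exists x{\in}b\,\varphi(x)$ we can compute a pair $\langle n,r\rangle\in\|a\in b\|$ and a realizer of $\varphi(a)$, for some $a$. With $c$ as in (5), Lemma 6 turns these into a realizer of $\varphi(c)$. ∎

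### Pairing, Union, Comprehension and Power Set

**Lemma 8.** *Let $\sigma(z)$ be stable. Suppose that, for each choice of its other parameters, the names $a$ with $[\sigma(a)]\ne\varnothing$ have bounded rank. Then $\exists y\,\Box\forall z(z\in y\leftrightarrow\sigma(z))$ is valid.*

*Proof.* By hypothesis, $b=\{(n,a):n\in[\sigma(a)]\}$ is a set, and hence a name. Lemma 7(a), with $e=\mathsf i$, gives a fixed realizer of $\forall z(z\in b\to\sigma(z))$. Lemma 4(a) and (6) give a fixed realizer of $\forall z(\sigma(z)\to z\in b)$. The conclusion follows by logic. ∎

The four formulas in (1) are stable. If $\sigma(a)$ has a realizer, then its rank is bounded as follows.

* For Pairing, $\rho(a)\in\{\rho(u),\rho(v)\}$, by Lemmas 4(c) and 5.
* For Union, $\rho(a)<\rho(u)$, by Lemma 4(b) and the cutoff.
* For Comprehension$^\Box$, $\rho(a)<\rho(u)$, by the cutoff.
* For Power Set, $\rho(a)\le\rho(u)$, by Lemma 5.

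So all four axioms are valid.

### Foundation

By (3), (4) and Lemma 7(a), from a realizer of the antecedent we can compute an index $g$ such that, for every name $a$ and every number $e$,
$$\text{if }e\cdot n\in[\varphi(c)]\text{ for all }(n,c)\in a,\quad\text{then }g\cdot e\in[\varphi(a)].$$
By the recursion theorem, compute from $g$ an index $e$ with $e\cdot n\simeq g\cdot e$ for all $n$. Induction on $\rho(a)$ shows that $g\cdot e$ is defined and lies in $[\varphi(a)]$ for every $a$. Thus $g\cdot e$ realizes $\forall x\,\varphi(x)$, and Foundation is valid by (4).

### Collection

Let $\varphi(y,z)$ be any formula. Choose a name $u$ and values for the other parameters. The functions $D\mapsto|\neg\varphi(a,c)|_D$ all lie in the set $\mathcal P(\mathbb N)^{\mathcal P(\mathbb N)}$. By Replacement, there is an ordinal $\gamma$ such that, for each $(n,a)\in u$, every such function arising from some $c\in W$ already arises from some $c\in W_\gamma$.

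Let $b=\{0\}\times W_\gamma$. By (6), a fixed number $m$ realizes $c\in b$ for all $c\in W_\gamma$. Therefore, for each $(n,a)\in u$ and each $D$, the fixed program $\lambda t.\,t\cdot m$ maps
$$|\forall z{\in}b\,\neg\varphi(a,z)|_D\quad\text{into}\quad\bigcap_{c\in W_\gamma}|\neg\varphi(a,c)|_D=|\forall z\,\neg\varphi(a,z)|_D.$$
By contraposition, Lemma 7(a) and logic, the formula
$$\exists x\,\Box\forall y{\in}u\,\bigl(\exists z\,\varphi(y,z)\to\exists z{\in}x\,\varphi(y,z)\bigr)$$
is valid. It implies Collection for all formulas, and in particular Collection$^\Box$.

## 4. Numbers

Let $\#:\mathrm{HF}\to\mathbb N$ be Ackermann's coding, $\#h=\sum_{k\in h}2^{\#k}$. Programs receive elements of HF through their codes. For $h\subseteq\mathrm{HF}$, define the name
$$h^*=\{(\#k,k^*):k\in h\}.$$
Regard $\mathbb N$ as the set of finite ordinals, and interpret the constant $\omega$ by $\mathbb N^*$.

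Since $n$ and $\#n$ are computable from each other, Lemma 7 gives Kleene's clauses for number quantifiers. Up to fixed conversions:

* A realizer of $\forall x{\in}\omega\,\varphi(x)$ is a program that takes each $n$ to a realizer of $\varphi(n^*)$.
* A number $n$ together with a realizer of $\varphi(n^*)$ yields a realizer of $\exists x{\in}\omega\,\varphi(x)$. The converse holds when $\varphi$ is stable.

**Lemma 9.** *For each $\Sigma$-formula $\theta(\bar x)$ there is a program that, given $\bar h\in\mathrm{HF}$ with $\mathrm{HF}\models\theta(\bar h)$, returns a realizer of $\theta(\bar h^*)$.*

*Proof.* We first show that $h^*\approx k^*$ has a realizer only if $h=k$, by induction on $\#h+\#k$. Suppose it has one, and let $l\in h$. Then $l^*\in h^*$ has a realizer by (6), and hence so does $l^*\in k^*$. By (5), so does $l^*\approx p^*$ for some $p\in k$. By induction, $l=p$. Thus $h\subseteq k$, and symmetrically $k\subseteq h$.

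By (5), it follows that $h^*\in k^*$ has a realizer only if $h\in k$. So Lemma 4(c) realizes the true negated atomic formulas. The true atomic formulas are handled by $r_0$ and (6).

Now use induction on $\theta$. The case $\bot$ is vacuous, and the cases $\wedge,\Box,\Diamond$ hold by logic. The case $\forall x{\in}y$ follows from Lemma 7(a). For $\vee$ and $\exists$, search for a true disjunct or a witness, and then use the induction hypothesis and logic. The search is effective because truth of $\Sigma$-formulas in HF is semidecidable. ∎

### Infinity

The formulas $\mathrm{Zero}(y)$ and $\mathrm{Succ}(y,z)$ are equivalent, by logic and Lemma 6, to the $\Sigma$-formulas
$$\Box\forall z{\in}y\,\bot\qquad\text{and}\qquad\Box\bigl(\forall v{\in}z\,(v\in y\vee v\approx y)\wedge\forall v{\in}y\,(v\in z)\wedge y\in z\bigr).$$
By Lemma 9, $\mathrm{Zero}(0^*)$ has a realizer, and a realizer of $\mathrm{Succ}(n^*,(n+1)^*)$ can be computed from $n$. Kleene's clauses now give a realizer of $\mathrm{Ind}(\omega)$.

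For minimality, Extensionality and Lemma 6 make the following formulas valid:
$$\mathrm{Ind}(u)\wedge\mathrm{Zero}(y)\to y\in u,\qquad\mathrm{Ind}(u)\wedge y\in u\wedge\mathrm{Succ}(y,z)\to z\in u.$$
From a realizer of $\mathrm{Ind}(u)$ we can therefore compute realizers of $n^*\in u$, by recursion on $n$. Hence $\mathrm{Ind}(u)\to\omega\subseteq u$ is valid.

### Epistemic Church's Thesis

The formula $\Box\varphi$ is stable. So, by Kleene's clauses, from a realizer of the antecedent we can compute a program
$$n\mapsto\langle m_n,s_n\rangle,\qquad\text{where }s_n\in[\Box\varphi(n^*,m_n^*)].$$
From this program, compute an index $e$ of the total function $n\mapsto m_n$.

Given $n$, run $e$ on $n$ to obtain the code $q$ of its computation. Lemma 9 supplies realizers of $T(e^*,n^*,q^*)$ and $U(q^*,m_n^*)$. Combining them with $s_n$, we obtain, computably in $n$, a realizer of
$$\exists m,q{\in}\omega\,\bigl(T(e^*,n^*,q)\wedge U(q,m)\wedge\Box\varphi(n^*,m)\bigr).$$
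Kleene's clauses and (4) turn $e$ and this procedure into a realizer of the consequent. Every step used a fixed program, so ECT is valid by (4).

## 5. End of the proof

Atomic formulas are stable: $\in$ by Lemma 3, and $\approx$ because it is boxed. It remains to refute the stability of $\notin$.

Let $b_n=\{(n,\varnothing)\}$ and $D_n=\|\varnothing\in b_n\|$. By (5) and (6), the sets $D_n$ are nonempty and pairwise disjoint. Since $\varnothing\in b_n$ has a realizer, $\varnothing\notin b_n$ has none, by (3). Hence
$$|\Box(\varnothing\notin b_n)|_{D_n}=J_{D_n}\varnothing=(\mathbb N\Rightarrow D_n).$$
On the other hand, $\mathsf j\in|\varnothing\notin b_n|_{D_n}$ by (2).

If $r$ realized $\forall x\forall y(x\notin y\to\Box\,x\notin y)$, then $r\cdot\mathsf j\cdot0$ would lie in every $D_n$. This is impossible. By (4) and Lemma 4(c), the sentence
$$\neg\Box\forall x\forall y(x\notin y\to\Box\,x\notin y)$$
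is therefore valid.

Thus every axiom in the Theorem is valid. By Lemma 3, the rules preserve validity and $\bot$ is not valid.

For each particular formula $\varphi$, the relation $n\in|\varphi(\bar a)|_D$ is definable in ZF, and each instance of the arguments above is a proof in ZF. A derivation involves only finitely many formulas. So a derivation of $\bot$ from the axioms would yield a contradiction in ZF. ∎

## 6. The arithmetical companion

Section 2 also gives the other theorem stated in the introduction of [RW].

The theory EA is Peano arithmetic over Q.S4 with equality, with symbols for all primitive recursive functions and induction for all modal formulas. The theory EA$^\circ$ is the same theory over free logic. Its quantifier axioms are vacuous quantification, distribution of $\forall$ over $\to$, permutation of universal quantifiers, and $\forall y(\forall x\,\varphi(x)\to\varphi(y))$. In this language the quantifiers of ECT are unrestricted, and $T$ and $U$ are equations.

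**Proposition** ([RW, Theorem 1.2], after Flagg). *There is an interpretation that validates all theorems of EA$^\circ$ + ECT + the converse Barcan scheme $\Box\forall x\,\varphi\to\forall x\,\Box\varphi$. It validates neither the EA scheme $\forall x\,\varphi(x)\to\varphi(y)$ nor the Barcan scheme $\forall x\,\Box\varphi\to\Box\forall x\,\varphi$.*

*Proof.* Take $W=\mathbb N$ with the standard functions. Let $\|a=b\|$ be $\{0\}$ if $a=b$, and empty otherwise. Add a predicate $E$ with $\|E(a)\|=\{a\}$, and interpret arithmetical formulas by relativizing their quantifiers to $E$.

Since $E$ is stable and $E(0)$ is valid, the axioms and rules of free logic and the converse Barcan scheme hold by logic. The equality axioms, successor axioms and defining equations are valid by Lemma 2. That lemma also gives
$$|\forall x(E(x)\to\varphi(x))|_D\equiv\{e:\ e\cdot n\in|\varphi(n)|_D\text{ for all }n\}.$$
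For induction, suppose that $a\in|\varphi(0)|_D$ and that $f\cdot n\in|\varphi(n)\to\varphi(n+1)|_D$ for all $n$. Set $e\cdot0=a$ and $e\cdot(n+1)=f\cdot n\cdot(e\cdot n)$. Then $e\cdot n\in|\varphi(n)|_D$ for all $n$, so induction is valid.

The displayed equivalence and Lemma 4(b) give Kleene's clauses. Hence $\forall\bar x\,\exists y\,(y=t(\bar x))$ is valid for each term $t$, and ECT is valid by the argument of §4.

The formula $\exists z\,(z=y)$ is interpreted by a formula equivalent to $E(y)$. Its relativized universal closure is valid. The formula itself is not, since $[E(a)]\equiv\{a\}$. So free-variable instantiation fails.

Finally, $\forall n\forall q\,(T(n,n,q)\vee\Box\neg T(n,n,q))$ is valid, because $T$ is decidable. If the Barcan scheme were valid, classical logic would then make
$$\forall n\,\exists m\,\bigl(T(n,n,m)\vee\Box\forall q\,\neg T(n,n,q)\bigr)$$
valid. The disjunction is stable, so from $n$ we could compute a number $m_n$ for which it has a realizer. If $n\cdot n$ is defined, the second disjunct has no realizer, so $T(n,n,m_n)$ is true by Lemma 4(c). Testing $T(n,n,m_n)$ would therefore decide the halting problem. ∎
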